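\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Short Proofs That Wyner's Common Information\\ and the Common Entropy Are NP-Hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y)$ have a finite joint distribution $p$. Among the random variables $W$
given which $X$ and $Y$ are independent, the infimum of $I(X,Y;W)$ is Wyner's
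common information $J(p)$, and the infimum of $H(W)$ is the common entropy
$G(p)$. Bruno and Vaccaro recently showed that computing either quantity is
NP-hard. We give short proofs of both theorems, with all their restrictions on
$p$ and with the same hardness of approximation. For $J$, their rectangle
criterion and its quantitative gap follow from one estimate of the binary entropy
function. For $G$, we replace their majorization argument by a bound on the
average of one increasing function, and we reduce from edge colouring of cubic
graphs, which makes their gadget unnecessary. The hard instances for $G$ have, in
addition, uniform marginals.
\end{abstract}

\medskip
\noindent\textbf{Index Terms.} Common information, common entropy, NP-hardness,
biclique, edge colouring, exact cover.

\section{Introduction}\label{sec:intro}

What must two isolated processors be given in advance if their outputs $X$ and
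$Y$ are to follow a prescribed distribution $p$? They need a shared random
variable $W$ given which the outputs are independent, and there are two standard
ways of charging for it. Wyner~\cite{Wyner} defined the \emph{common information}
\begin{equation}\label{eq:J}
  J(p)=\inf_{W:\,X\perp Y\mid W} I(X,Y;W),
\end{equation}
the least rate of shared randomness needed to simulate a long sequence of pairs
approximately. Kumar, Li and El~Gamal~\cite{KLE} defined the \emph{common entropy}
\begin{equation}\label{eq:G}
  G(p)=\inf_{W:\,X\perp Y\mid W} H(W),
\end{equation}
which is within one bit of the least expected length of a prefix-free message
from which a single pair can be generated exactly. The monograph~\cite{YuTan}
treats both quantities in detail.

\subsection{The computational status of the two quantities}

Both $J(p)$ and $G(p)$ are at most the logarithm of the nonnegative rank of $p$,
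and for this reason $J$ is used to prove lower bounds in complexity
theory~\cite{BP,BJLP}. The nonnegative rank is NP-hard to compute~\cite{Vavasis},
but an inequality does not transfer hardness. The complexity of~\eqref{eq:J}
and~\eqref{eq:G} was determined by Bruno and Vaccaro~\cite{BV}, whose proofs are
the only earlier ones known to us.

For $J$, they consider tables that are uniform on their support and have $d$
positive entries in each row. They prove that $J(p)<H(X)$ exactly when the
support contains a rectangle with more than $d$ cells, and they reduce Maximum
Edge Biclique~\cite{Peeters} to this criterion. The harder direction is obtained
by computing all the conditional distributions of a perturbation of $W=X$.

For $G$, they start from a form of exact cover due to Moore and Robson~\cite{MR}
and apply a gadget to make the sets meet in at most one point. Their table is the
incidence matrix with one extra column. They show that the masses of each
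rank-one decomposition are majorized by a fixed vector, bound the deficit in one
partial sum, and convert that deficit into an entropy gap by a quantitative form
of Schur concavity.

\subsection{Results of this paper}

We reprove the two main theorems of~\cite{BV}, stated below as
Theorems~\ref{thm:J} and~\ref{thm:G}, and their consequences for approximation.
Apart from basic properties of entropy, we use only the NP-completeness of
Maximum Edge Biclique and of edge colouring.

\emph{Wyner's common information.} The criterion, the perturbation and the
padding in the reduction are those of~\cite{BV}. The simplification is to
evaluate the perturbation as $H(W)-H(W\mid X,Y)$ instead of
$H(X,Y)-H(X,Y\mid W)$. Given $(X,Y)$, the only randomness in $W$ is one coin, so
the calculation involves two binary entropies and none of the individual rows.

\emph{The common entropy.} The idea of adding a column to an incidence matrix is
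again from~\cite{BV}. We give that column the same mass as every other column.
The amount by which $W$ can improve on the choice $W=Y$ is then bounded by an
average, over the extra column, of one increasing function. Values of $W$ that
nearly maximize the function occupy disjoint sets. If there is no exact cover,
they miss part of the column, and the average falls. This one argument replaces
the majorization, the deficit estimate and the quantitative Schur concavity.
Moreover, the usual encoding of edge colouring as exact cover already has the
required intersection property, so we need no gadget.

\subsection{Entropy minimization and covering problems}

Exact cover has been used before to prove that an entropy is hard to minimize,
for instance by Cardinal, Fiorini and Joret~\cite{CFJ} for minimum entropy
orientation, a special case of the minimum entropy set cover problem of Halperin
and Karp~\cite{HK}. Writing an entropy as an average over the covered elements,
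as we do, is customary in that literature. The encoding of colourings in
Lemma~\ref{lem:colour} is folklore; an equivalent form appears
in~\cite[Lemma~3.2]{CDFMT}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and states the theorems.
Section~\ref{sec:J} treats $J$, and Section~\ref{sec:G} treats $G$.
Section~\ref{sec:comparison} compares the two reductions and recalls two open
problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and admissible auxiliaries}

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and
$h(u)=-u\log u-(1-u)\log(1-u)$. The distribution $p$ is a table with a row for
each value of $X$ and a column for each value of $Y$. A \emph{rectangle of $p$}
is a nonempty product set $A\times B$ on which $p$ is positive.

A finitely valued random variable $W$ is an \emph{admissible auxiliary} if $X$
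and $Y$ are independent given $W$; these are the variables allowed
in~\eqref{eq:J} and~\eqref{eq:G}. We discard values of probability zero. Let
$A_w$ and $B_w$ be the supports of $X$ and of $Y$ given $W=w$. If $W$ is
admissible, the support of $(X,Y)$ given $W=w$ is $A_w\times B_w$, and therefore
\begin{equation}\label{eq:rect}
  A_w\times B_w\ \text{ is a rectangle of }p.
\end{equation}
Our lower bounds use admissibility only through~\eqref{eq:rect}.

\subsection{Computational model and main results}

An input table is listed in full, with its rational entries in binary, and
thresholds are also written in binary. Unless stated otherwise, reductions are
deterministic polynomial-time many-one reductions.

\begin{theorem}[Wyner's common information; Bruno and Vaccaro]\label{thm:J}
Given a rational probability table $p$ and an integer $r\ge0$, it is NP-hard to
decide whether $J(p)<r$. The problem is NP-complete on the instances for which,
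for some $d\ge1$,
\begin{enumerate}
\item $p$ has $n=2^r\ge2$ rows;
\item each row has exactly $d$ positive entries, all equal to $1/(nd)$;
\item no column has more than $d$ positive entries.
\end{enumerate}
\end{theorem}

\begin{theorem}[Common entropy; Bruno and Vaccaro]\label{thm:G}
Given a rational probability table $p$ and a rational number $r$, it is NP-hard
to decide whether $G(p)\le r$. This holds even if each row of $p$ has exactly
four nonzero entries, the nonzero entries take only two values, and both
marginals of $p$ are uniform.
\end{theorem}

The uniformity of the marginals is a small addition to the statement
in~\cite{BV}. We reduce from the following two NP-complete problems.
\begin{itemize}
\item \emph{Maximum Edge Biclique} (Peeters~\cite{Peeters}). Given a bipartite
graph, represented by its $0/1$ biadjacency matrix $M$, and an integer $k\ge1$,
decide whether $M$ has an all-ones submatrix with at least $k$ cells.
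\item \emph{Cubic Edge Colouring} (Holyer~\cite{Holyer}). Given a nonempty simple
graph with all degrees equal to three, decide whether its edges can be coloured
with three colours so that adjacent edges receive different colours.
\end{itemize}

\section{Hardness of Wyner's common information}\label{sec:J}

\subsection{The rectangle criterion and its gap}

\begin{proposition}\label{prop:J}
Let $p$ have $n$ rows, each with exactly $d$ positive entries, and let all
$N=nd$ positive entries equal $1/N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no rectangle of $p$ has more than $d$ cells, then $J(p)=\log n$.
\item Otherwise, $J(p)<\log n-\dfrac1{4(d+1)N}\le\log n-\dfrac1{4N^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By~\eqref{eq:rect}, every admissible $W$ has $H(X,Y\mid W)\le\log d$, so
$I(X,Y;W)\ge\log N-\log d=\log n$. The admissible auxiliary $W=X$ gives equality.

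(b) Let $R$ be a rectangle with $|R|\ge d+1$, and put
\[
  \alpha=\frac{|R|}N,\qquad \tau=\frac1{2(d+1)},\qquad s=\alpha\tau .
\]
Toss a coin, independent of $(X,Y)$, that shows heads with probability $\tau$.
Let $W$ be a new symbol $\ast$ if $(X,Y)\in R$ and the coin shows heads, and let
$W=X$ otherwise. Given $W=\ast$, the pair is uniform on the product set $R$.
Given any other value, $X$ is constant. Hence $W$ is admissible.

The symbol $\ast$ has probability $s$, and $W$ has at most $n$ other values.
Given $(X,Y)$, the variable $W$ reveals the coin if $(X,Y)\in R$ and is
determined otherwise. Thus
\begin{equation}\label{eq:coin}
  I(X,Y;W)=H(W)-H(W\mid X,Y)\le h(s)+(1-s)\log n-\alpha h(\tau).
\end{equation}
For $0<u<1$, the inequalities $u\le-\ln(1-u)\le u/(1-u)$ give
\[
  u(1-u)\log e\ \le\ h(u)-u\log\frac1u\ \le\ u\log e .
\]
Using the upper bound at $s$ and the lower bound at $\tau$, we get
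$h(s)-\alpha h(\tau)\le s\log(1/\alpha)+s\tau\log e$. Since $\alpha n=|R|/d$,
inequality~\eqref{eq:coin} becomes
\[
  I(X,Y;W)\le\log n-s\Bigl(\ln\frac{|R|}d-\tau\Bigr)\log e .
\]
Now $\ln(|R|/d)\ge1-d/|R|\ge2\tau$, so the subtracted term is at least
$\alpha\tau^2\log e>1/(4(d+1)N)$. Finally, $d+1\le|R|\le N$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Let $(M,k)$ be an instance of Maximum Edge Biclique. If $M$ has fewer than $k$
ones, the answer is no, and we output the $2\times2$ diagonal table with diagonal
entries $1/2$ and $r=1$. If some row or column has at least $k$ ones, the answer
is yes, and we output the $2\times2$ table with all entries $1/4$ and $r=1$. Both
outputs satisfy conditions 1--3, and Proposition~\ref{prop:J} shows that they
have the correct answers.

In the remaining case put $d=k-1$. Then $d\ge1$, the matrix has more than $d$
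ones, and each row and column has at most $d$. Append zero rows until the number
of rows first equals a power of two $n=2^r\ge2$. Then bring each row up to
exactly $d$ ones by appending columns that contain a single one. Divide by $nd$
to obtain $p$. Conditions 1--3 hold, and the construction takes polynomial time
because $d$ is less than the number of ones in $M$.

A rectangle of $p$ with more than $d$ cells has at least two rows. It therefore
uses no new column, and hence no new row. So the rectangles of $p$ with more than
$d$ cells are exactly the all-ones submatrices of $M$ with at least $k$ cells. By
Proposition~\ref{prop:J}, one exists if and only if $J(p)<r$.

For membership in NP, conditions 1--3 can be checked in polynomial time. When
they hold, Proposition~\ref{prop:J} shows that a rectangle with more than $d$
cells is a certificate for $J(p)<r$, and that every yes-instance has one.
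\end{proof}

\begin{corollary}\label{cor:J}
On the tables of Theorem~\ref{thm:J}, with $N$ positive entries, it is NP-hard
under a one-query reduction to find a rational number within $1/(16N^2)$ of
$J(p)$. In particular, unless $\mathrm P=\mathrm{NP}$, one cannot approximate
$J(p)$ within $2^{-b}$ in time polynomial in $b$ and the length of $p$, even for
$b=O(\log N)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:J}, such a number is below $r-1/(8N^2)$ on yes-instances
and above it on no-instances. For the second claim, take
$b=\lceil\log(16N^2)\rceil$.
\end{proof}

\section{Hardness of the common entropy}\label{sec:G}

\subsection{Regular triple systems}

\begin{definition}\label{def:system}
A \emph{regular triple system} consists of a set $U$ of size $m=3t$, for an
integer $t\ge2$, and three-element subsets $S_1,\dots,S_m$ of $U$, called
\emph{triples}, such that
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*]
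\item\label{T1} each element lies in exactly three triples;
\item\label{T2} $|S_i\cap S_j|\le1$ for $i\ne j$.
\end{enumerate}
An \emph{exact cover} is a choice of $t$ pairwise disjoint triples.
\end{definition}

\begin{lemma}\label{lem:colour}
It is NP-hard to decide whether a regular triple system has an exact cover.
\end{lemma}

\begin{proof}
Let $(V,F)$ be a nonempty simple cubic graph with $t$ edges, so that $|V|=2t/3$
and $t\ge6$. Put $U=F\cup(V\times\{1,2,3\})$. For each edge $f=uv$ and each
colour $c\in\{1,2,3\}$, take the triple $\{f,(u,c),(v,c)\}$. There are $3t$
elements and $3t$ triples. Property~\ref{T1} holds because there are three
colours and three edges at each vertex. Two triples with the same edge share only
that edge. Two triples with different edges can share only a pair $(v,c)$ with
$v$ a common endpoint, and there is at most one such pair. This gives~\ref{T2}.

An exact cover chooses one colour for each edge so that each colour appears
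exactly once at each vertex. It is therefore the same as a proper colouring of
the edges with three colours.
\end{proof}

\subsection{The table and the entropy gap}

Fix a regular triple system and set $S_0=U$. Let $p$ be the distribution of the
following pair:
\begin{equation}\label{eq:table}
  Y\text{ is uniform on }\{0,1,\dots,m\},\qquad
  X\text{ is uniform on }S_Y\text{ given }Y.
\end{equation}
By~\ref{T1}, the nonzero entries of each row are one entry $1/(m(m+1))$, in
column $0$, and three entries $1/(3(m+1))$. In particular $X$ is uniform, and $p$
satisfies the restrictions of Theorem~\ref{thm:G}.

For an admissible $W$, put
\[
  z_w=(m+1)\Pr(W=w),\qquad q_w=\Pr(W=w\mid Y=0).
\]
Thus $z_w$ is the mass of the value $w$, measured in columns, and $q_w$ is the
part of it that lies in column $0$. We have
\begin{equation}\label{eq:H}
  H(W)=\log(m+1)-\frac{\log e}{m+1}\sum_w z_w\ln z_w .
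\end{equation}
Only the values in $\cL=\{w:z_w>1\}$ contribute positively to the sum.

\begin{lemma}\label{lem:large}
If $w\in\cL$, then $A_w$ is contained in a triple, $z_w\le1+q_w$, and
$0<q_w\le3/m$.
\end{lemma}

\begin{proof}
As $z_w>1\ge q_w$, the set $B_w$ contains some $j\ne0$, and $A_w\subseteq S_j$
by~\eqref{eq:rect}. The rectangle $A_w\times B_w$ has at most three cells outside
column $0$. This follows from~\ref{T1} if $|A_w|=1$. If $|A_w|\ge2$, it follows
from~\ref{T2}, because $S_j$ is then the only triple containing $A_w$. Each of
these cells contributes at most $1/3$ to $z_w$, so $z_w\le1+q_w$ and $q_w>0$.
Finally, $q_w\le\Pr(X\in S_j\mid Y=0)=3/m$.
\end{proof}

Let $\gamma(u)=(1+1/u)\ln(1+u)$. For $0<u\le1/2$ this function is positive, and
the bound $\ln(1+u)\le u-u^2/2+u^3/3$ gives
\begin{equation}\label{eq:gamma}
  \gamma'(u)=\frac{u-\ln(1+u)}{u^2}\ge\frac12-\frac u3\ge\frac13 .
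\end{equation}
Note that $3/m\le1/2$. Define
\begin{equation}\label{eq:g0}
  g_0=\log(m+1)-\frac{\log e}{m+1}\,\gamma\Bigl(\frac3m\Bigr)
     =\log(m+1)-\frac{t+1}{m+1}\log\frac{t+1}t,
  \qquad \Delta=\frac1{2m^2(m+1)}.
\end{equation}

\begin{proposition}\label{prop:G}
Let $p$ be the table~\eqref{eq:table}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the system has an exact cover, then $G(p)=g_0$.
\item Otherwise, $G(p)\ge g_0+\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:large}, every admissible $W$ satisfies
\begin{equation}\label{eq:average}
  \sum_w z_w\ln z_w\ \le\ \sum_{w\in\cL}(1+q_w)\ln(1+q_w)
  \ =\ \sum_{w\in\cL}q_w\,\gamma(q_w).
\end{equation}
Since $\sum_wq_w=1$ and $\gamma$ is positive and increasing, the right-hand side
is at most $\gamma(3/m)$. Hence $G(p)\ge g_0$ by~\eqref{eq:H}.

(a) Let $W=Y$ when $Y\ne0$. When $Y=0$, let $W$ be the index of the triple of the
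cover that contains $X$. The event $W=j$ says that $(X,Y)$ lies in
$S_j\times\{0,j\}$ if $S_j$ is in the cover, and in $S_j\times\{j\}$ if it is
not. On either rectangle $p(x,y)$ depends only on $y$, so $W$ is admissible. We
have $z_j=1+1/t$ for the $t$ triples of the cover and $z_j=1$ for the others.
Therefore $\sum_jz_j\ln z_j=\gamma(3/m)$, and $H(W)=g_0$.

(b) Let $W$ be admissible, and call $w\in\cL$ \emph{heavy} if $q_w>5/(2m)$. In
the sum
\[
  q_w=\sum_{x\in A_w}\Pr(X=x,\,W=w\mid Y=0)
\]
there are at most three terms, each at most $1/m$. If $w$ is heavy, there must be
three terms, each greater than $1/(2m)$. So $A_w$ is a triple, and $w$ takes more
than half of the cell $(x,0)$ for every $x\in A_w$. Distinct heavy values
therefore have disjoint triples. As there is no exact cover, at most $t-1$ values
are heavy, and the sum $Q$ of their weights $q_w$ is at most $1-3/m$.
By~\eqref{eq:gamma}, the right-hand side of~\eqref{eq:average} is now at most
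\[
  Q\,\gamma\Bigl(\frac3m\Bigr)+(1-Q)\,\gamma\Bigl(\frac5{2m}\Bigr)
  \ \le\ \gamma\Bigl(\frac3m\Bigr)-(1-Q)\cdot\frac13\cdot\frac1{2m}
  \ \le\ \gamma\Bigl(\frac3m\Bigr)-\frac1{2m^2}.
\]
Then~\eqref{eq:H} gives $H(W)\ge g_0+\Delta\log e>g_0+\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:G}}

It remains to place a rational threshold in the gap. For positive integers $a$
and $K$, the integer $a^K$ has $\lfloor K\log a\rfloor+1$ binary digits, so
$\log a$ can be found within $1/K$ in time polynomial in $K$ and $\log a$.
By~\eqref{eq:g0}, $g_0$ is a combination of $\log(m+1)$, $\log(t+1)$ and $\log t$
with rational coefficients of absolute value at most one. Taking $K=12/\Delta$,
we compute in polynomial time a rational $r$ with
\begin{equation}\label{eq:r}
  g_0+\Delta/4\ \le\ r\ \le\ g_0+3\Delta/4 .
\end{equation}
By Proposition~\ref{prop:G}, $G(p)\le r$ if and only if the system has an exact
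cover. Lemma~\ref{lem:colour} completes the proof.\qed

\begin{corollary}\label{cor:G}
On the tables of Theorem~\ref{thm:G}, with $L$ entries in all, it is NP-hard
under a one-query reduction to find a rational number within $1/(36L^2)$ of
$G(p)$.
\end{corollary}

\begin{proof}
The table~\eqref{eq:table} has $L=m(m+1)$, so $1/(36L^2)<\Delta/4$. By
Proposition~\ref{prop:G} and~\eqref{eq:r}, the approximation is below $r$ if
there is an exact cover and above $r$ if there is none.
\end{proof}

\section{Comparison of the two reductions and open problems}\label{sec:comparison}

In both reductions one variable names a uniformly chosen set, the other is a
uniform element of that set, and the name is an admissible auxiliary. For $J$ we
ask whether this auxiliary can be improved at all, and for $G$ we ask by how
much. The restrictions in the two theorems call for different tables. Indeed, the
columns of a rectangle lie in the support of a single row. If the rows have at
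most four positive entries, as in Theorem~\ref{thm:G}, the criterion of
Proposition~\ref{prop:J} can therefore be tested in polynomial time.

Our proofs leave open the two questions raised in~\cite{BV}.
\begin{enumerate}
\item Do the threshold problems for $J$ and $G$ on arbitrary tables belong to NP?
\item What is the complexity of the asymptotic quantities, such as the exact
common information rate $\lim_{n\to\infty}G(p^{\otimes n})/n$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJLP}
G.~Braun, R.~Jain, T.~Lee and S.~Pokutta,
Information-theoretic approximations of the nonnegative rank,
\emph{Computational Complexity} 26 (2017), 147--197.

\bibitem{BP}
G.~Braun and S.~Pokutta,
Common information and unique disjointness,
\emph{Algorithmica} 76 (2016), 597--629.

\bibitem{BV}
R.~Bruno and U.~Vaccaro,
Wyner's common information and the common entropy are NP-hard to compute,
arXiv:2610.15402, 2026.

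\bibitem{CFJ}
J.~Cardinal, S.~Fiorini and G.~Joret,
Minimum entropy orientations,
\emph{Operations Research Letters} 36 (2008), 680--683.

\bibitem{CDFMT}
D.~Chakraborty, O.~Defrain, F.~Foucaud, M.~Mari and P.~Tale,
Parameterized complexity of isometric path cover: treewidth and diameter,
arXiv:2610.22010, 2026.

\bibitem{HK}
E.~Halperin and R.~M.~Karp,
The minimum-entropy set cover problem,
\emph{Theoretical Computer Science} 348 (2005), 240--250.

\bibitem{Holyer}
I.~Holyer,
The NP-completeness of edge-coloring,
\emph{SIAM Journal on Computing} 10 (1981), 718--720.

\bibitem{KLE}
G.~R.~Kumar, C.~T.~Li and A.~El~Gamal,
Exact common information,
in \emph{Proc.\ IEEE International Symposium on Information Theory}, 2014;
arXiv:1402.0062.

\bibitem{MR}
C.~Moore and J.~M.~Robson,
Hard tiling problems with simple tiles,
\emph{Discrete \& Computational Geometry} 26 (2001), 573--590.

\bibitem{Peeters}
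R.~Peeters,
The maximum edge biclique problem is NP-complete,
\emph{Discrete Applied Mathematics} 131 (2003), 651--654.

\bibitem{Vavasis}
S.~A.~Vavasis,
On the complexity of nonnegative matrix factorization,
\emph{SIAM Journal on Optimization} 20 (2009), 1364--1377.

\bibitem{Wyner}
A.~D.~Wyner,
The common information of two dependent random variables,
\emph{IEEE Transactions on Information Theory} 21 (1975), 163--179.

\bibitem{YuTan}
L.~Yu and V.~Y.~F.~Tan,
Common information, noise stability, and their extensions,
\emph{Foundations and Trends in Communications and Information Theory} 19 (2022);
arXiv:2211.01788.

\end{thebibliography}

\end{document}
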